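\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newcommand*{\wt}{\widetilde}
\newcommand*{\ol}{\overline}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cT}{\mathcal{T}}
\newcommand*{\cW}{\mathcal{W}}
\newcommand*{\Var}{\operatorname{Var}}
\newcommand*{\dist}{\operatorname{dist}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\title{Sharp stability and random bit approximations for time-inhomogeneous
continuous Markov martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

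\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lowther, a one-dimensional continuous strong Markov martingale is
determined by its time marginals. We prove that the dependence is H\"older continuous
and find the exponent. If the call functions of two such processes differ by at most
$\delta$, then their transition operators differ by $O(\sqrt{\delta\log(1/\delta)})$ in
a local $L^2$ sense. No regularity, ellipticity or time homogeneity is assumed. Under a
moment condition the finite-dimensional distributions are stable with every exponent
below $1/2$ for smooth test functions, and with every exponent below $1/4$ in the
quadratic Wasserstein distance. Both thresholds are optimal. We deduce that the process
can be simulated at these rates in $h$ with $O(h^{-1}\log(1/h))$ random bits on average.
On the path space we obtain every rate below $1/10$ under a growth condition.
\end{abstract}

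\section*{Introduction}

This article is about approximating the law of a one-dimensional continuous strong
Markov martingale whose dynamics depend on time and space in an arbitrary way. We call
such processes \emph{general diffusions}. Among them are the solutions of
\begin{equation}\label{eq:sde}
dY_t=\eta(t,Y_t)\,dW_t
\end{equation}
with a merely measurable coefficient, and also processes with sticky points, moving
barriers or frozen regions.

For time-homogeneous general diffusions, Ankirchner, Kruse and Urusov \cite{AKU} showed
that a convergence rate does not require any regularity. Under a growth condition, their
coin tossing Markov chains with time step $h$ converge in Wasserstein distance at rate
$1/4$ at fixed times, and at every smaller rate on the path space. Their method uses time
homogeneity twice. The chain is built from the speed measure, and it is embedded into the
diffusion at stopping times that deviate from the time grid by about $\sqrt h$. A
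time-inhomogeneous diffusion has no speed measure, and a time shift of this size can
change its dynamics completely.

In place of the speed measure we use the \emph{call function}
\[
C(t,x)=E[(Y_t-x)^+],
\]
which encodes the time marginals. For a regular SDE~\eqref{eq:sde}, Dupire's formula
\cite{Dupire} reads $\eta^2=2C_t/C_{xx}$. The coefficient is therefore a very unstable
function of $C$: an arbitrarily small uniform perturbation of $C$ can make it vanish or
explode. Nevertheless Lowther \cite{Low1,Low2} proved that the \emph{law} of a general
diffusion is determined by $C$ and depends continuously on it. His continuity proof
combines uniqueness with compactness and gives no modulus.

We determine the modulus, up to a logarithm. Let $X$ and $Y$ be general diffusions whose
call functions differ by at most $\delta\le1/2$. For the purpose of this introduction
let both be confined to $[0,1]$. Theorem~\ref{th:main} then says that their transition
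operators satisfy
\begin{equation}\label{eq:intro}
E\left[\big(P^X_{s,t}f(X_s)-P^Y_{s,t}f(X_s)\big)^2\right]\le K\delta\log(1/\delta)
\end{equation}
for all $s<t$ and all convex $1$-Lipschitz $f$, where $K$ is an absolute constant. Up to
arbitrarily small losses in the exponents, the finite-dimensional distributions
consequently differ by $\delta^{1/2}$ on smooth test functions and by $\delta^{1/4}$ in
the quadratic Wasserstein distance (Theorem~\ref{th:fdd}). Neither exponent can be
improved (Theorem~\ref{th:opt}). In financial terms, call prices known to precision
$\delta$ determine the local volatility prices of smooth multi-date payoffs to precision
about $\sqrt\delta$, and in general no better.

This turns the search for a numerical scheme into a problem of plane geometry. We follow
the convex functions $C(t,\cdot)$ from below, within distance $h$, by polygons that are
updated one line at a time. Each update is carried out by fair coin steps
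$x\mapsto x\pm a(x)$. Theorem~\ref{th:scheme} shows that a path costs
$O(h^{-1}\log(1/h))$ bits on average and that the above rates hold with $\delta=h$. On
the path space we get every rate below $1/10$, under the counterpart of the growth
condition of \cite{AKU}.

The proof of \eqref{eq:intro} starts from Lowther's observation \cite{Low1} that a value
function $u$ formally solves $u_tC_{xx}+C_tu_{xx}=0$, an equation which is linear in $C$.
We compare $u$ with the solution $\wt u$ for a smooth surface $\wt C$ by an energy
estimate. After integration by parts, the error involves only $D=C-\wt C$ and $D_x$. Two
facts allow us to absorb it. First, $\wt C$ can be chosen such that
$D_x^2\le K\delta\wt C_{xx}$ pointwise, however degenerate $C$ is. Second, a function
that is convex in space and monotone in time has a slope that oscillates only a limited
number of times at a typical point. This makes the energies associated with $C$ and
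$\wt C$ comparable, although the measures $C_t$ and $\wt C_t$ may be mutually singular.

\bigskip
The homogeneous scheme of \cite{AKU} was introduced in \cite{AKU0}, and a grid-valued
alternative is analyzed in \cite{ALV}. For the Euler scheme with H\"older coefficients,
the weak rate in \cite{KM} tends to zero with the H\"older exponent. The construction of
Markov martingales from marginals goes back to Kellerer \cite{Kellerer}; see \cite{BPS}
for a survey. Implied trees \cite{DK} are an earlier way of building a Markov chain from
call prices. Bass local volatility models fitted to finitely many maturities are shown in
\cite[Section~2.3]{AMP} to converge to Dupire's model, without a rate. To our knowledge,
no quantitative form of Lowther's theorem was known. Neither was a convergence rate for a
scheme covering all time-inhomogeneous general diffusions.

Our results have two limitations. The scheme takes $C$ as its input, not $\eta$; in
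calibration problems $C$ is the given datum, and otherwise it must be computed first.
Moreover, we do not claim that the path space exponent $1/10$ is optimal. For homogeneous
diffusions the path space rate of \cite{AKU} is better.

\bigskip
Section~\ref{sec:main} contains the setting, the scheme and the statements.
Sections~\ref{sec:value} and~\ref{sec:energy} prepare the proof of \eqref{eq:intro},
which is given in Section~\ref{sec:stab}. Section~\ref{sec:fdd} treats
finite-dimensional distributions and optimality, and Section~\ref{sec:path} treats paths.
The scheme is analyzed in Section~\ref{sec:scheme}. In Section~\ref{sec:ass} we show that
two of our assumptions cannot be dropped.

\section{Approximation scheme and main results}\label{sec:main}

Fix $T\in(0,\infty)$ and $y\in\R$. A \emph{general diffusion} $X$ is a family of
probability measures $P_{s,x}$ on $C([0,T],\R)$, Borel in $(s,x)\in[0,T]\times\R$, with
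two properties. Under $P_{s,x}$ the coordinate process, also denoted by $X$, is a
martingale that equals $x$ on $[0,s]$. For every stopping time $\tau$ with values in
$[s,T]$, the conditional law of $(X_{\tau\vee t})_t$ given $\cF_\tau$ is
$P_{\tau,X_\tau}$.

Laws and expectations without subscripts refer to the starting point $(0,y)$. We write
$\mu^X_t$ for the law of $X_t$ and set
\[
C^X(t,x)=E[(X_t-x)^+],\quad P^X_{s,t}f(x)=E_{s,x}[f(X_t)],\quad
d(X,Y)=\sup_{[0,T]\times\R}|C^X-C^Y|.
\]
The function $C^X$ is convex in $x$ with slopes in $[-1,0]$, and $C^X_{xx}(t,dx)=\mu^X_t(dx)$.
It is nondecreasing in $t$, and continuous in $t$ uniformly in $x$. We denote by $\cW_p$
the $p$-th Wasserstein distance between laws, or between the laws of two random elements.
It is taken with respect to the Euclidean norm on $\R^n$ and the supremum norm on paths.
Note that $d(X,Y)\le\sup_t\cW_1(X_t,Y_t)$.

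For an open interval $J$ of length $|J|$, let $X^J$ be $X$ stopped when it is first
outside $J$. This is again a general diffusion.

\begin{ex}\label{ex:sweep}
(a) If $\eta$ is Borel, of linear growth in $x$ and locally bounded away from zero, then
\eqref{eq:sde} defines a general diffusion (see Exercise~7.3.3 and Chapter~10 in
\cite{SV}).

(b) The homogeneous diffusions satisfying Condition~(C) of \cite{AKU} are general
diffusions, if we let points outside their state space be absorbing.

(c) Let $I$ be a bounded open interval. In the \emph{sweep} of $I$ during
$[\alpha,\beta]$, a particle outside $I$ does not move. A particle in $I$ follows
$dX_t=(\beta-t)^{-1}dW_t$ until it hits $\partial I$, which happens before time $\beta$.
The sweep replaces the call function of the current law by its chord over $I$; this is
the basic step of Chacon and Walsh \cite{CW}. Finitely many sweeps, performed one after
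the other, form a general diffusion.
\end{ex}

Our central result is local and needs no further assumption.

\begin{theo}\label{th:main}
There is an absolute constant $K$ with the following property. Let $X$ and $Y$ be general
diffusions, $J$ a bounded open interval, $0\le t_0<t_1\le T$ and $\delta>0$. Suppose that
$|C^X-C^Y|\le\delta$ on $[t_0,t_1]\times J$. Then every convex $1$-Lipschitz function
$f\colon\R\to\R$ satisfies
\begin{equation}\label{eq:main}
\int\big(P^{X^J}_{t_0,t_1}f-P^{Y^J}_{t_0,t_1}f\big)^2\,d\mu^X_{t_0}
\le K\,|J|\,\delta\,\log\Big(e+\frac{|J|+E|X_T-y|}{\delta}\Big).
\end{equation}
\end{theo}

If $d(X,Y)=0$, we can let $\delta\downarrow0$ and $J\uparrow\R$ to see that $X$ and $Y$
have the same law. For Markov families this is a new proof of Lowther's uniqueness
theorem. To obtain global bounds we use the following conditions.

\medskip\noindent
\textbf{Condition~(M)} There are finite numbers $M_p$ with
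$E|X_T|^p+E|Y_T|^p\le M_p$ for all $p\in\N$.

\medskip\noindent
\textbf{Condition~(C)} There is $k\in(0,\infty)$ such that
$d\langle Y\rangle_t\le k(1+Y_t^2)\,dt$ from every starting point $(s,x)$.

\medskip
Condition~(C) holds in parts (a) and~(b) of Example~\ref{ex:sweep}. By the
Burkholder--Davis--Gundy and Gronwall inequalities it implies that $Y_T$ has all moments.
We never impose it on $X$.

\begin{theo}\label{th:fdd}
Assume Condition~(M) and $d(X,Y)\le\delta$ with $\delta\in(0,1]$. Let $\eps>0$ and
$0<t_1<\dots<t_n\le T$. For every $F\in C^2(\R^n)$ whose second partial derivatives are
bounded by $1$,
\begin{equation}\label{eq:weak}
\big|E[F(X_{t_1},\dots,X_{t_n})]-E[F(Y_{t_1},\dots,Y_{t_n})]\big|\le K\delta^{\frac12-\eps}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:w2}
\cW_2\big((X_{t_1},\dots,X_{t_n}),(Y_{t_1},\dots,Y_{t_n})\big)\le K\delta^{\frac14-\eps}.
\end{equation}
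The constant $K$ depends only on $n$, $\eps$ and $(M_p)$.
\end{theo}

The exponents in Theorem~\ref{th:fdd} are optimal. Since that theorem is derived from
\eqref{eq:main}, so is the power of $\delta$ in \eqref{eq:main}.

\begin{theo}\label{th:opt}
Let $T=4$ and $y=0$. There are $c>0$ and $F\in C_c^\infty(\R^2)$ with the following
property. For all small $\delta>0$ one can find general diffusions $X$ and $Y$ with
values in $[-3,3]$ such that $d(X,Y)\le\delta$ and
\[
E[F(X_1,X_4)]-E[F(Y_1,Y_4)]\ge\frac{c\sqrt\delta}{\log(1/\delta)},\qquad
\cW_2\big((X_1,X_4),(Y_1,Y_4)\big)^2\ge\frac{c\sqrt\delta}{\log(1/\delta)}.
\]
\end{theo}

\begin{theo}\label{th:path}
Assume Conditions (M) and~(C), and $d(X,Y)\le\delta$ with $\delta\in(0,1]$. For every
$\eps>0$ there is $K$, depending only on $\eps$, $k$, $T$ and $(M_p)$, such that the laws
of the paths satisfy
\begin{equation}\label{eq:path}
\cW_1(X,Y)\le K\delta^{\frac1{10}-\eps}.
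\end{equation}
\end{theo}

We now describe the scheme. Let $Y$ be a general diffusion with
$V=\Var(Y_T)\in(0,\infty)$, and let $0<h\le\min\{1,\sqrt V\}/2$. Put $\theta_0=0$ and
$c_0(x)=(y-x)^+$. Suppose that $\theta_{j-1}$ and $c_{j-1}$ have been defined, where
$c_{j-1}$ is the call function of a finitely supported law $\pi_{j-1}$. Let $\theta_j$ be
the first $t\in[\theta_{j-1},T]$ with
\[
\max_{x\in\R}\big(C^Y(t,x)-c_{j-1}(x)\big)=h,
\]
and stop if there is none. Take a supporting line $l_j$ of $C^Y(\theta_j,\cdot)$ at a
maximizer and put $g_j=l_j-c_{j-1}$. Choose $b_j\in[0,h/2]$ such that
\begin{equation}\label{eq:level}
\pi_{j-1}(g_j>b_j)\le\frac2h\log\Big(\frac V{h^2}\Big)\int(g_j-b_j)^+\,d\pi_{j-1}.
\end{equation}
Then set
\[
c_j=\max\{c_{j-1},l_j-b_j\},\qquad I_j=\{g_j>b_j\},\qquad a_j(x)=\dist(x,\R\setminus I_j).
\]
These objects are deterministic and are computed once. The approximation $X^h$ is the
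right-continuous step process that starts at $y$ and moves only at the times $\theta_j$,
in the order of the indices. At time $\theta_j$ its position is updated by
\begin{equation}\label{eq:step}
x\mapsto x+a_j(x)\,\xi,
\end{equation}
repeatedly and with a fresh fair sign $\xi$ each time, until $a_j(x)=0$.

\begin{theo}\label{th:scheme}
The scheme is well defined and produces at most $\sqrt2\,(\sqrt V/h)^{3/2}$ intervals.
The expected number of random bits used by a path of $X^h$ is at most
$4\sqrt V\,h^{-1}\log(V/h^2)$. If $Y_T$ has all moments, then \eqref{eq:weak} and
\eqref{eq:w2} hold with $X=X^h$, $\delta=h$ and $K$ independent of $h$. Under
Condition~(C) the same is true of \eqref{eq:path}.
\end{theo}

\begin{remark}[Arbitrary marginals]
Lowther \cite[Theorems 1.3 and~1.4]{Low2} associates with every weakly continuous family
of marginals that increases in convex order a unique almost-continuous strong Markov
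martingale, which may have jumps. He shows that pointwise convergence of the call
functions implies convergence of the finite-dimensional distributions.
Theorem~\ref{th:fdd} extends to these martingales, started at $y$. Indeed,
Section~\ref{sec:scheme} uses only the marginals to construct general diffusions with
nearby call functions and smaller moments. We apply the theorem to those and let $h\to0$.

In particular, suppose that such a martingale $X$ is fitted to the marginals of $Y$ at
maturities $0=s_0<\dots<s_m=T$, as the Bass model is. By monotonicity in time, and under
Condition~(M), the bounds \eqref{eq:weak} and \eqref{eq:w2} hold with
$\delta=\max_i\|C^Y(s_{i+1},\cdot)-C^Y(s_i,\cdot)\|_\infty$, provided this is at most~$1$.
\end{remark}

\section{Properties of the value functions}\label{sec:value}

The first lemma is known. We include Hobson's coupling proof \cite{Hobson}.

\begin{lemma}\label{lem:hobson}
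Let $X$ be a general diffusion, $f$ a $1$-Lipschitz function and
$u(t,x)=P^X_{t,t_1}f(x)$ for $t\le t_1$. Then $u$ is $1$-Lipschitz in $x$ and
right-continuous in $t$. If $f$ is nondecreasing, then $u$ is nondecreasing in $x$. If
$f$ is convex, then $u$ is convex in $x$ and nonincreasing in $t$.
\end{lemma}

\begin{proof}
Start independent copies $X^1,X^2,X^3$ at time $t$ from $x_1<x_2<x_3$. Let $\tau$ be the
minimum of $t_1$ and the first meeting time of $X^1$ and $X^2$. Apply the strong Markov
property to each of these copies, with the other one fixed. Since $X^1_\tau=X^2_\tau$ or
$\tau=t_1$, we get
\[
u(t,x_2)-u(t,x_1)=E[u(\tau,X^2_\tau)-u(\tau,X^1_\tau)]=E[f(X^2_\tau)-f(X^1_\tau)].
\]
The variable $X^2_\tau-X^1_\tau$ is nonnegative with mean $x_2-x_1$. This proves the
Lipschitz bound and the monotonicity in $x$. For $t'>t$ we have
$u(t,x)=E_{t,x}[u(t',X_{t'})]$. Hence $|u(t,x)-u(t',x)|\le E_{t,x}|X_{t'}-x|$, which
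gives right-continuity.

Let $f$ be convex and $N^i_s=u(s,X^i_s)$. By independence,
\[
(X^3-X^2)N^1+(X^2-X^1)N^3-(X^3-X^1)N^2
\]
is a right-continuous martingale. It vanishes when two copies meet, and it is nonnegative
at time $t_1$ if none have met. So its initial value is nonnegative, which is the
convexity of $u(t,\cdot)$. Monotonicity in $t$ follows from Jensen's inequality.
\end{proof}

Until the end of Section~\ref{sec:stab} let $J=(0,1)$ and $Q=[t_0,t_1]\times[0,1]$, and
let $f$ be convex and $1$-Lipschitz. We call $u\colon Q\to\R$ \emph{admissible} if it is
convex in $x$, nonincreasing and right-continuous in $t$, and equal to $f(x)$ whenever
$t=t_1$ or $x\in\{0,1\}$. Such a function is $1$-Lipschitz in $x$. With $\ol f$ denoting
the chord of $f$ over $[0,1]$, it satisfies
\begin{equation}\label{eq:chord}
\ol f-\tfrac12\le f\le u\le\ol f.
\end{equation}
We write $\partial u(t,x)$ for the subdifferential in $x$. The next lemma is a
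deterministic analogue of the jump inequalities for martingales that go back to
L\'epingle \cite{Lepingle}.

\begin{lemma}\label{lem:jump}
Let $u$ be admissible and $\lambda>0$. For $x\in J$ let $N^u_\lambda(x)$ be the supremum
of all $m$ for which there are times $s_1<s_1'<\dots<s_m<s_m'$ and slopes
$v_i\in\partial u(s_i,x)$, $v_i'\in\partial u(s_i',x)$ with $|v_i-v_i'|\ge\lambda$ for
all $i$. Then $N^u_\lambda$ has a measurable majorant whose integral over $J$ is at most
$8/\lambda^2$.
\end{lemma}

\begin{proof}
Let $u^*(t,v)=\max_{x\in[0,1]}(vx-u(t,x))$. This function is convex in $v$. It is
nondecreasing in $t$, with total increase at most $1/2$ by \eqref{eq:chord}. Put
$\beta=\lambda/2$. There are at most $2/\beta$ numbers $\alpha\in\beta\Z$ with
$[\alpha,\alpha+\beta]\subset[-1,1]$. For each of them,
\[
z_\alpha(t)=\frac{u^*(t,\alpha+\beta)-u^*(t,\alpha)}{\beta}
\]
has total variation at most $1/\beta$. Complete the graph of $z_\alpha$ by vertical
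segments at its jumps, and let $n_\alpha(x)$ be the number of points of this curve at
height $x$. Banach's indicatrix theorem gives $\int n_\alpha(x)\,dx\le1/\beta$.

If $v\in\partial u(t,x)$, then $x$ is a subgradient of $u^*(t,\cdot)$ at $v$. Hence
$v\le\alpha$ implies $z_\alpha(t)\ge x$, and $v\ge\alpha+\beta$ implies
$z_\alpha(t)\le x$. For every $i$, one of the intervals $[\alpha,\alpha+\beta]$ lies
between $v_i$ and $v_i'$. The corresponding curve therefore reaches height $x$ during
$[s_i,s_i']$. Thus $N^u_\lambda\le\sum_\alpha n_\alpha$.
\end{proof}

\section{An energy inequality}\label{sec:energy}

Let $X$ be a general diffusion and $C=C^X$. We write $C(dt,x)$ for the Stieltjes measure
of $t\mapsto C(t,x)$, and similarly for other functions of finite variation in time.
Double integrals are over $(t_0,t_1]\times J$. By Tanaka's formula, $2(C(t,x)-C(0,x))$ is
the expected local time of $X$ at $x$ up to time $t$. The occupation time formula
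\cite[Exercise~VI.1.15]{RY} thus gives, for bounded Borel $\varphi$,
\begin{equation}\label{eq:occ}
E\int_{t_0}^{t_1}1_J(X_t)\varphi(t,X_t)\,d\langle X\rangle_t
=2\iint\varphi\,C(dt,x)\,dx.
\end{equation}
The function $u(t,x)=P^{X^J}_{t,t_1}f(x)$ is admissible by Lemma~\ref{lem:hobson}.

\begin{propo}\label{prop:energy}
Let $\wt u\in C^\infty(Q)$ be admissible. Put $w=u-\wt u$ and
$\rho=\dist(\wt u_x,\partial u)$, and define
\[
\cE(C)=\iint\rho^2\,C(dt,x)\,dx,\qquad
\cT(C)=\iint w\wt u_t\,C_{xx}(t,dx)\,dt+\iint w\wt u_{xx}\,C(dt,x)\,dx.
\]
Then
\[
\int_Jw(t_0,x)^2\,\mu^X_{t_0}(dx)+2\cE(C)\le2\cT(C).
\]
\end{propo}

\begin{proof}
In the first two steps the process starts at $(s,x)\in[t_0,t_1]\times J$ and is stopped
on leaving $J$. It is then a bounded martingale, which we still call $X$. The process
$N_t=u(t,X_t)$ is a bounded right-continuous martingale. Let $H$ be the integrand in its
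Kunita--Watanabe projection onto $X$, so that $d\langle N,X\rangle=H\,d\langle X\rangle$.

\emph{Step 1.} We show that $H_t\in\partial u(t,X_t)$ almost everywhere with respect to
$P_{s,x}\otimes d\langle X\rangle$. Let $u^\eps(t,z)=(u(t,z+\eps)-u(t,z))/\eps$. Take
$s\le a<b\le t_1$, an event $A\in\cF_a$ and a partition $(r_i)$ of $[a,b]$, and write
$\Delta_i$ for the increment over $[r_i,r_{i+1}]$. The martingale property of $X$ and
then the convexity and Lipschitz continuity of $u$ give
\begin{align*}
E[1_A\,\Delta_iN\,\Delta_iX]
&=E\big[1_A\big(u(r_{i+1},X_{r_{i+1}})-u(r_{i+1},X_{r_i})\big)\Delta_iX\big]\\
&\le E\big[1_A\,u^\eps(r_{i+1},X_{r_i})(\Delta_iX)^2\big]
+2E\big[(\Delta_iX)^21_{\{\Delta_iX>\eps\}}\big]\\
&\le E\big[1_A\,u^\eps(r_{i+1},X_{r_i})\Delta_i\langle X\rangle\big]
+2\eps^{-2}E[(\Delta_iX)^4].
\end{align*}
We sum over $i$ and let the mesh tend to zero. By the Burkholder--Davis--Gundy
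inequality, $\sum_iE[(\Delta_iX)^4]$ is at most a constant times
$E[\langle X\rangle_{t_1}\max_i\Delta_i\langle X\rangle]$, which tends to zero. Since
$u^\eps$ is right-continuous in time and Lipschitz in space, we obtain
\[
E\Big[1_A\int_a^b\big(u^\eps(t,X_t)-H_t\big)\,d\langle X\rangle_t\Big]\ge0.
\]
The indefinite integral is thus a continuous submartingale of finite variation, and so it
is nondecreasing. Letting $\eps\downarrow0$, we see that $H$ is at most the right
derivative of $u$. By symmetry it is at least the left derivative.

\emph{Step 2.} Let $M=N-\int\wt u_x\,dX$ and
$dA=\wt u_t\,dt+\frac12\wt u_{xx}\,d\langle X\rangle$. Then $dw(t,X_t)=dM_t-dA_t$. As
$w(t_1,\cdot)=0$, It\^o's formula for the square yields
\[
0=w(s,x)^2+E_{s,x}\big[(M_{t_1}-M_s)^2\big]-2E_{s,x}\int_s^{t_1}w(t,X_t)\,dA_t.
\]
The middle term is at least $E_{s,x}\int(H-\wt u_x)^2\,d\langle X\rangle$. By Step~1 this
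is at least $E_{s,x}\int\rho^2\,d\langle X\rangle$. Therefore
\begin{equation}\label{eq:pointwise}
w(s,x)^2\le E_{s,x}[Z_\tau-Z_s],
\end{equation}
where $\tau$ is the minimum of $t_1$ and the exit time from $J$, and
\[
dZ_t=1_J(X_t)\big(2w\wt u_t\,dt+(w\wt u_{xx}-\rho^2)\,d\langle X\rangle_t\big),
\]
all functions being evaluated at $(t,X_t)$.

\emph{Step 3.} Now let $X$ be the unstopped process started at $(0,y)$. By
\eqref{eq:occ}, $Z$ has integrable variation and
$E[Z_{t_1}-Z_{t_0}]=2\cT(C)-2\cE(C)$. Put $\tau_0=t_0$ and
\[
\sigma_i=\inf\{t\ge\tau_{i-1}:X_t\in[\eps,1-\eps]\}\wedge t_1,\qquad
\tau_i=\inf\{t\ge\sigma_i:X_t\notin J\}\wedge t_1.
\]
We apply the strong Markov property and \eqref{eq:pointwise} at each $\sigma_i$. Keeping
only the contribution of $\{\sigma_1=t_0\}$ on the left, we get
\[
\int_{[\eps,1-\eps]}w(t_0,x)^2\,\mu^X_{t_0}(dx)\le E\sum_{i\ge1}(Z_{\tau_i}-Z_{\sigma_i}).
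\]
The intervals $[\sigma_i,\tau_i]$ cover all times in $[t_0,t_1]$ at which
$X_t\in[\eps,1-\eps]$. By dominated convergence the right-hand side tends to
$E[Z_{t_1}-Z_{t_0}]$ as $\eps\downarrow0$.
\end{proof}

\section{Stability of the transition operators}\label{sec:stab}

We first construct the comparison surface. In the Legendre representation of $C$ we
replace the maximum by a soft maximum, a smoothing familiar from convex optimization
\cite{Nesterov}. What matters here is the second bound in \eqref{eq:smooth}.

\begin{lemma}\label{lem:smooth}
Suppose that $|C^X-C^Y|\le\delta$ on $Q$ with $\delta\in(0,1]$, and put
$\delta'=\delta(3+\log(1/\delta))$. There is $\wt C\in C^\infty(Q)$ with $\wt C_t>0$ and
$\wt C_{xx}>0$ such that, for $C=C^X$ and for $C=C^Y$, the difference $D=C-\wt C$
satisfies
\begin{equation}\label{eq:smooth}
|D|\le\delta',\qquad|D_x|\le300\sqrt{\delta\,\wt C_{xx}}\quad\text{wherever $D_x$ exists.}
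\end{equation}
\end{lemma}

\begin{proof}
For $q\in[-1,0]$ let $C^*(t,q)=\max_{x\in[0,1]}(qx-C(t,x))$. This function is
continuous, convex in $q$ and nonincreasing in $t$. Extend $(C^X)^*$ constantly beyond
$[t_0,t_1]$, mollify it in time and subtract a small positive multiple of $t$. This gives
a function $\Gamma$ that is smooth in $t$ and convex in $q$, with $\Gamma_t<0$ and
$|\Gamma-(C^X)^*|\le\delta$. Then $|\Gamma-C^*|\le2\delta$ for both choices of $C$. Define
\[
\wt C(t,x)=\delta\log\int_{-1}^0\exp\Big(\frac{qx-\Gamma(t,q)}\delta\Big)\,dq.
\]
Fix $(t,x)$. Let $\pi$ be the probability density on $[-1,0]$ proportional to the
integrand, with mean $m$ and standard deviation $\sigma$. It is log-concave, and
\[
\wt C_t=-\int\Gamma_t\,\pi\,dq>0,\qquad\wt C_x=m,\qquad\wt C_{xx}=\sigma^2/\delta>0.
\]
Let $q_0\in[-1,0]$ be a subgradient of $C(t,\cdot)$ at $x$. The $1$-Lipschitz function
$q\mapsto qx-C^*(t,q)$ attains its maximum $C(t,x)$ at $q_0$. Hence
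$\wt C\le C+2\delta$. Restricting the integral to an interval of length $\delta$ that
contains $q_0$ gives $\wt C\ge C-\delta'$.

It also follows that $\pi(q_0)\ge e^{-4}\max\pi$. By Chebyshev's inequality there is
$q_1$ with $|q_1-m|\le2\sigma$ and $\pi(q_1)\ge3/(16\sigma)$. By log-concavity,
$\pi\ge3e^{-4}/(16\sigma)$ between $q_0$ and $q_1$. Since $\pi$ has mass one,
$|q_0-m|\le(2+16e^4/3)\sigma\le300\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The claim is invariant under affine changes of the space variable, so let $J=(0,1)$. By
\eqref{eq:chord} we may assume $\delta\le1/4$. By uniform approximation we may assume
that $f$ is smooth, and affine near $0$ and near $1$. Put $B=E|X_T-y|$ and
$L=\log(e+(1+B)/\delta)$. Then $\delta'\le4\delta L$ and $2\delta'\le3$. The letter $K$
stands for absolute constants.

Take $\wt C$ from Lemma~\ref{lem:smooth} and put $\wt a=\wt C_t/\wt C_{xx}$. Let $\wt u$
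solve $\wt u_t+\wt a\wt u_{xx}=0$ on $Q$, with $\wt u=f$ for $t=t_1$ and for
$x\in\{0,1\}$. The coefficient is smooth and positive and the data are compatible to all
orders, so $\wt u\in C^\infty(Q)$. The function $\psi=-\wt u_t=\wt a\wt u_{xx}$ solves
$\psi_t+\wt a\psi_{xx}=(\wt a_t/\wt a)\psi$ with nonnegative terminal and lateral data.
Hence $\psi\ge0$, and $\wt u$ is admissible.

Let $(C,u,\mu)$ be the call function, the stopped value function and the law at time
$t_0$ of either $X$ or $Y$. We use the notation of Proposition~\ref{prop:energy} and
Lemma~\ref{lem:smooth}. The functional $\cT$ is linear in its argument and
$\cT(\wt C)=0$. Thus $\cT(C)=\cT(D)$.

\emph{Step 1: integration by parts.} Both $w$ and $\wt u_t$ vanish for $x\in\{0,1\}$, so
no spatial boundary terms appear. The first term of $\cT(D)$ equals
\[
-\iint D_x(w_x\wt u_t+w\wt u_{tx})\,dx\,dt.
\]
In the second term we integrate by parts in time, using the continuity of $D$ and
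$w(t_1,\cdot)=0$. It becomes
\[
-\int_J(Dw\wt u_{xx})(t_0,x)\,dx-\iint D\wt u_{xx}\,w(dt,x)\,dx
-\iint Dw\wt u_{txx}\,dx\,dt.
\]
For fixed $t$ we have
\begin{align*}
-\int_JDw\wt u_{txx}\,dx&=\int_JD_xw\wt u_{tx}\,dx+\int_JDw_x\wt u_{tx}\,dx,\\
\int_JDw_x\wt u_{tx}\,dx&=-\int_JD_xw_x\wt u_t\,dx-\int_JD\wt u_t\,w_{xx}(t,dx).
\end{align*}
The terms $D_xw\wt u_{tx}$ cancel, and we arrive at
\begin{equation}\label{eq:ibp}
\begin{split}
\cT(C)={}&-2\iint D_xw_x\wt u_t\,dx\,dt-\int_J(Dw\wt u_{xx})(t_0,x)\,dx\\
&-\iint D\wt u_t\,w_{xx}(t,dx)\,dt-\iint D\wt u_{xx}\,w(dt,x)\,dx.
\end{split}
\end{equation}

\emph{Step 2: estimating the four terms.} Let $S=u+\wt u-2\ol f$. It takes values in
$[-1,0]$ and vanishes for $x\in\{0,1\}$. As measures, $|w_{xx}|\le S_{xx}$ and
$|w(dt,x)|\le-S(dt,x)$. Two integrations by parts in space give
$\int_J\wt u_t\,S_{xx}(t,dx)=\int_J\wt u_{txx}S\,dx$. Since $\int_J\wt u_{xx}\,dx\le2$,
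it follows that
\begin{equation}\label{eq:ma}
-\iint\wt u_t\,S_{xx}(t,dx)\,dt-\iint\wt u_{xx}\,S(dt,x)\,dx
=-\Big[\int_J\wt u_{xx}S\,dx\Big]_{t=t_0}^{t=t_1}\le2.
\end{equation}
So the second line of \eqref{eq:ibp} is at most $2\delta'$. The term at time $t_0$ is at
most $\delta'$, because $|w|\le1/2$. From \eqref{eq:ma} we also get
$\iint|\wt u_t|\wt u_{xx}\,dx\,dt\le1$. By \eqref{eq:smooth} and the equation
$|\wt u_t|\wt C_{xx}=\wt C_t\wt u_{xx}$,
\[
|D_x\wt u_t|\le300\sqrt\delta\,\sqrt{\wt C_t}\,\sqrt{|\wt u_t|\wt u_{xx}}.
\]
Moreover $|w_x|=\rho$ Lebesgue almost everywhere. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:T}
\cT(C)\le600\sqrt{\delta\,\cE(\wt C)}+3\delta'.
\end{equation}

\emph{Step 3: comparing the energies.} We claim that
\begin{equation}\label{eq:compare}
\cE(\wt C)\le4\cE(C)+K\delta L^2.
\end{equation}
Let $\nu=C(dt,x)\,dx$ and $\wt\nu=\wt C(dt,x)\,dx$. Fix $\lambda\in(0,1]$ and $x\in J$.
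Consider those connected components of $\{t:\rho(t,x)>\lambda\}$ that meet
$\{t:\rho(t,x)>2\lambda\}$. Between any two of them there is a time with
$\rho\le\lambda$. When $\rho$ drops from above $2\lambda$ to at most $\lambda$, either
$\wt u_x$ or a suitably chosen subgradient of $u$ changes by at least $\lambda/2$. So the
number of these components is at most
$1+N^u_{\lambda/2}(x)+N^{\wt u}_{\lambda/2}(x)$.

Each component is an interval, and the increments of $\wt C(\cdot,x)$ and $C(\cdot,x)$
over an interval differ by at most $2\delta'$. Integrating in $x$ and using
Lemma~\ref{lem:jump}, we find
\[
\wt\nu(\rho>2\lambda)\le\nu(\rho>\lambda)+130\,\delta'\lambda^{-2}.
\]
The total mass of $\wt\nu$ is at most $B+2\delta'\le B+3$, and $\rho\le2$. With
$\lambda_0^2=\delta/(1+B)$ we obtain
\[
\cE(\wt C)=\int_0^18\lambda\,\wt\nu(\rho>2\lambda)\,d\lambda
\le4\lambda_0^2(B+3)+4\cE(C)+1040\,\delta'\log(1/\lambda_0),
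\]
which proves \eqref{eq:compare}.

\emph{Step 4: conclusion.} Proposition~\ref{prop:energy}, \eqref{eq:T} and
\eqref{eq:compare} yield
\[
\int_Jw(t_0,\cdot)^2\,d\mu+2\cE(C)\le2400\sqrt{\delta\,\cE(C)}+K\delta L
\le2\cE(C)+K\delta L.
\]
Since $\cE(C)$ is finite, $\int_Jw(t_0,\cdot)^2\,d\mu\le K\delta L$. Denote by $w^X$ and
$w^Y$ the functions $w(t_0,\cdot)$ belonging to $X$ and $Y$, extended by zero outside $J$.
We have shown that
\[
\int(w^X)^2\,d\mu^X_{t_0}+\int(w^Y)^2\,d\mu^Y_{t_0}\le K\delta L.
\]
It remains to change the measure in the second integral. The function $\varphi=(w^Y)^2$
has derivative zero at $0$ and $1$. The measure
$\varphi''=2((w^Y)')^2\,dx+2w^Y(w^Y)''$ is carried by $J$ and has total variation at most
$12$. Hence
\[
\int\varphi\,d(\mu^X_{t_0}-\mu^Y_{t_0})=\int_J(C^X-C^Y)(t_0,x)\,\varphi''(dx)\le12\delta.
\]
The integrand in \eqref{eq:main} is $(w^X-w^Y)^2$, so the theorem follows.
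\end{proof}

\section{Rates for finite-dimensional distributions}\label{sec:fdd}

We begin with a localization. Assume Condition~(M) and $d(X,Y)\le\delta\le1$. Put
$R=(1+|y|)\delta^{-\eps/2}$ and $J=(-R,R)$. With $X^*=\sup_t|X_t|$ we have
$\sup_t|X_t-X^J_t|\le2X^*1_{\{X^*\ge R\}}$. Doob's inequality with a large exponent thus
gives
\begin{equation}\label{eq:loc}
\Big\|\sup_t|X_t-X^J_t|\Big\|_{L^2}+\Big\|\sup_t|Y_t-Y^J_t|\Big\|_{L^2}\le K\delta,
\qquad d(X^J,Y^J)\le K\delta,
\end{equation}
where $K$ depends only on $\eps$ and $(M_p)$.

The next inequality is due to Rio \cite{Rio} in dimension one and to Bo{\l}botowski and
Bouchitt\'e \cite{BB} in general. We give a short proof based on the regularization of
Lasry and Lions \cite{LL}.

\begin{lemma}\label{lem:rio}
For compactly supported laws $\mu$ and $\nu$ on $\R^n$,
\[
\cW_2(\mu,\nu)^2\le4\sup\Big\{\int F\,d(\mu-\nu):F\in C^2(\R^n),\
-\mathrm{Id}\le\nabla^2F\le\mathrm{Id}\Big\}.
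\]
If $n=1$ and the means agree, the supremum is at most the $L^1$ distance between the call
functions of $\mu$ and $\nu$.
\end{lemma}

\begin{proof}
Let $\varphi,\psi$ be bounded and continuous with $\varphi(x)-\psi(x')\le|x-x'|^2$. Put
\[
\chi(z)=\inf_{x'}\big(\psi(x')+|z-x'|^2\big),\qquad F(x)=\sup_z\big(\chi(z)-2|x-z|^2\big).
\]
Then $\varphi\le F\le\psi$, and $F+2|\cdot|^2$ is convex. The function
$F(x)-2|x|^2=\sup_z(\chi(z)-|z|^2-|z-2x|^2)$ is concave, because the expression in the
supremum is jointly concave in $(x,z)$. Mollifying $F$ and using Kantorovich duality
gives the inequality. The last claim follows from Taylor's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fdd}]
Affine functions do not contribute to \eqref{eq:weak}, so we may assume that
$|\nabla F(x)|\le n|x|$. By \eqref{eq:loc} we may replace $X$ and $Y$ by $X^J$ and $Y^J$.
Let $t_0=0$ and $x_0=y$. For a Lipschitz function $G$ on $\ol J^{\,n}$ define $G_n=G$ and
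\[
G_{i-1}(x_1,\dots,x_{i-1})=P^Y_{t_{i-1},t_i}\big[G_i(x_1,\dots,x_{i-1},\cdot)\big](x_{i-1}).
\]
By Lemma~\ref{lem:hobson} these functions are Lipschitz.

Following \cite{SS}, we call $G$ directionally convex if
$G(x+a+b)-G(x+a)-G(x+b)+G(x)\ge0$ for all vectors $a,b$ with nonnegative entries.
Equivalently, $G$ is convex in each variable and its increments in one variable are
nondecreasing in every other variable. By Lemma~\ref{lem:hobson}, the second description
is preserved when $P^Y_{t_{i-1},t_i}$ acts on the last variable. The first is preserved
when two variables are set equal. So all $G_i$ are directionally convex if $G$ is.

Let $\Psi(x)=\frac12(x_1+\dots+x_n)^2$. The functions $\Psi\pm F$ have nonnegative second
partial derivatives. Hence $\Psi_i\pm F_i$ are convex in $x_i$. By the martingale
property, $\Psi_i$ differs by an affine function of $x_i$ from
\[
\psi_i(x_i)=\tfrac12E_{t_i,x_i}\big[(Y_{t_i}+\dots+Y_{t_n})^2\big].
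\]
The convex function $\psi_i$ dominates $\frac12(n-i+1)^2x_i^2$, with equality at $\pm R$.
So the measure $\psi_i''$ has mass at most $2n^2R$ on $J$. It bounds the absolute value
of the second derivative of $F_i$ in $x_i$, for all values of the other variables.

Write $F_i$, as a function of $x_i$, as an affine function plus a mixture of calls. With
$w_i(x,z)=(P^X_{t_{i-1},t_i}-P^Y_{t_{i-1},t_i})(\cdot-z)^+(x)$, the Markov property of
$X$ gives
\[
\big|E[F_i(X_{t_1},\dots,X_{t_i})]-E[F_{i-1}(X_{t_1},\dots,X_{t_{i-1}})]\big|
\le\int_JE|w_i(X_{t_{i-1}},z)|\,\psi_i''(dz).
\]
By Theorem~\ref{th:main} the right-hand side is at most
$KR^{3/2}(\delta\log(e+R/\delta))^{1/2}\le K\delta^{1/2-\eps}$. Since
$F_0=E[F(Y_{t_1},\dots,Y_{t_n})]$, summing over $i$ proves \eqref{eq:weak}. Together with
Lemma~\ref{lem:rio} it proves \eqref{eq:w2}.
\end{proof}

\subsection*{Optimality of the exponents $1/2$ and $1/4$}

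A random walk with skewed steps of size $\ell$ builds up a third moment of order $\ell$
per unit of variance. If it starts from a flat density, its marginals do not reveal the
sign of the skew, up to an error of order $\ell^2$ in the call function. The following
construction exploits this.

\begin{proof}[Proof of Theorem~\ref{th:opt}]
We describe a centered law with call function $c$ by its potential
$U(x)=2c(x)+x=\int|x-z|\,\mu(dz)$. Let $U\le U'$ be potentials of finitely supported
laws. We can pass from $U$ to $U'$ by sweeping, for each affine piece of $U'$ in turn,
the interval on which its extension exceeds the current potential. A point where $U=U'$
lies in none of these intervals, so no path crosses it.

Let $\ell=1/(4m)$, with $m\in\N$ chosen such that $\ell^2\le\delta\le4\ell^2$. Put
$N=\lfloor(64\ell^2\log(1/\ell))^{-1}\rfloor$. For $0\le i\le N$ let
\[
\Lambda_i=\ell(\Z-i/3),\qquad\varphi_i(x)=\tfrac18\big(x^2+7+\tfrac29i\ell^2\big),
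\]
and let $\ol\varphi_i$ be the linear interpolation of $\varphi_i$ at the points of
$\Lambda_i$. On a cell $[a,b]$ of $\Lambda_i$ we have
$\ol\varphi_i-\varphi_i=(x-a)(b-x)/8$. Hence $\ol\varphi_{i+1}=\ol\varphi_i$ on
$\Lambda_{i+1}$, and $\ol\varphi_{i+1}\ge\ol\varphi_i$ everywhere. Set
$U_i(x)=\max\{|x|,\ol\varphi_i(x)\}$ for $|x|\le2$ and $U_i(x)=|x|$ otherwise. Since
$\ol\varphi_i(\pm2)<2$, this is a potential. It equals $\ol\varphi_i$ on $[-1,1]$.
Finally, let
\[
U_*(x)=\max\big\{|x|,\tfrac{111}{128}+\tfrac{|x|}{16}\big\}.
\]
It is built from the tangents to $\varphi_0$ at $\pm1/4$, so $U_*\le U_0$ with equality at
$\pm1/4$. Its law lives on $\{0,\pm37/40\}$ and gives mass $1/16$ to $0$.

Both $X$ and $Y$ pass from $|x|$ to $U_*$ during $[0,1]$ and from $U_*$ to $U_0$ during
$[1,2]$, using the same sweeps. During $[2,3]$, $X$ passes through $U_1,\dots,U_N$, while
$Y$ sweeps the mirror images of the intervals used by $X$. During $[3,4]$ both sweep the
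intervals $(a+j,a+j+1)$, $j\in\Z$, that meet $[-2,2]$. The number $a\in[0,1)$ is chosen
below.

On $[0,2]$ the call functions agree. In the $i$-th stage of $[2,3]$, both potentials equal
$|x|$ outside $[-2,2]$, and on $[-2,2]$ they are within $\ell^2/16$ of the even function
$\max\{|x|,\varphi_{i-1}(x)\}$. So $|C^X-C^Y|\le\ell^2$ up to time $3$. For $t\in[3,4]$
the function $v=P_{3,t}(\cdot-z)^+$ is the same for $X$ and $Y$. It is convex with slopes
in $[0,1]$, and $(C^X-C^Y)(t,z)=\int(C^X-C^Y)(3,x)\,v''(dx)$. Therefore
$d(X,Y)\le\ell^2\le\delta$.

On $\{X_1=0\}$ we have $X_2\in\Lambda_0\cap[-\frac14,\frac14]$. As long as it is in
$[-\frac12,\frac12]$, a particle at a point of $\Lambda_i$ moves in the next stage to one
of the two neighboring points of $\Lambda_{i+1}$. Its step is $-\ell/3$ with probability
$2/3$ and $2\ell/3$ with probability $1/3$, and has third moment $2\ell^3/27$. For $Y$ the
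signs are reversed. By the Azuma--Hoeffding inequality, a random walk with these steps
moves by $1/4$ within $N$ steps with probability at most $2\ell^2$. Its displacement after
$N$ steps is bounded in $L^{12}$, uniformly in $\ell$. By H\"older's inequality, replacing
$X_3$ and $Y_3$ by the endpoints of the walks changes their third moments on $\{X_1=0\}$
and $\{Y_1=0\}$ by $O(\ell^{3/2})$. Consequently, for small $\ell$,
\begin{equation}\label{eq:skew}
E[X_3^3;X_1=0]-E[Y_3^3;Y_1=0]=\frac1{16}\cdot\frac4{27}N\ell^3+O(\ell^{3/2})
\ge\frac{c\,\ell}{\log(1/\ell)}.
\end{equation}

If $a$ is uniform on $[0,1)$, the increment over $[3,4]$ has density $(1-|z|)^+$, whatever
the position at time $3$. The average over $a$ of $E[X_4^3\mid\cF_3]$ is thus
$X_3^3+X_3/2$. Also $E[X_3;X_1=0]=0$, and the same statements hold for $Y$. So there is an
$a$ for which the lower bound in \eqref{eq:skew} holds at time $4$ in place of time $3$.

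Choose $F\in C_c^\infty(\R^2)$ with $F(0,x)=x^3$ and $F(\pm37/40,x)=0$ for $|x|\le3$. This
gives the first claim. Both $(X_1,X_4)$ and $(Y_1,Y_4)$ take values in
$\{0,\pm37/40\}\times(a+\Z)$, whose points are more than $1/2$ apart. As $F$ is bounded,
the two vectors differ under every coupling with probability at least a constant times
$\ell/\log(1/\ell)$. This gives the second claim.
\end{proof}

\section{Rates on the path space}\label{sec:path}

Here we apply Theorem~\ref{th:main} on short intervals $J$.

\begin{proof}[Proof of Theorem~\ref{th:path}]
We stop both processes as in \eqref{eq:loc} and map $[-R,R]$ affinely onto $[0,1]$. This
costs a factor $2R$, of order $\delta^{-\eps/2}$. It therefore suffices to prove
\[
\cW_1(X,Y)\le K\delta^{1/10}L^{3/2},\qquad L=\log(e/\delta),
\]
for small $\delta$, when both diffusions are stopped on leaving $(0,1)$ and
$d\langle Y\rangle_t\le k\,dt$.

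Let $n=\lceil\delta^{-1/5}\rceil$, $t_i=iT/n$ and $r=(2kTL/n)^{1/2}$. We may assume
$r\le1$. By the exponential martingale inequality,
\begin{equation}\label{eq:osc}
P_{t_i,x}\Big(\sup_{t_i\le t\le t_{i+1}}|Y_t-x|\ge r\Big)\le2e^{-L}\le\delta.
\end{equation}

Fix $i$ and write $\mu=\mu^X_{t_i}$. For integers $0\le j\le1/r$ let $A_j=[jr,(j+1)r)$ and
$J_j=((j-2)r,(j+3)r)$. For $x\in A_j\cap[0,1]$ let $\kappa^X_x$ and $\ol\kappa^X_x$ be the
laws at time $t_{i+1}$ of $X$ and of $X^{J_j}$, started at $(t_i,x)$. Define $\kappa^Y_x$
and $\ol\kappa^Y_x$ likewise. Let $w(x,\cdot)$ be the difference of the call functions of
$\ol\kappa^X_x$ and $\ol\kappa^Y_x$. It vanishes outside $J_j$, and Theorem~\ref{th:main}
gives, for every $z$,
\begin{equation}\label{eq:cell}
\int_{A_j}w(x,z)^2\,\mu(dx)\le Kr\delta L.
\end{equation}
By Lemma~\ref{lem:rio} and the Cauchy--Schwarz inequality,
$\cW_1(\ol\kappa^X_x,\ol\kappa^Y_x)^4\le80r\int_{J_j}w(x,z)^2\,dz$. Summing
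\eqref{eq:cell} over $j$ we get
\[
\int\cW_1(\ol\kappa^X_x,\ol\kappa^Y_x)\,\mu(dx)\le K(r^2\delta L)^{1/4}
\le K\delta^{3/10}L^{1/2}.
\]

Let $p(x)=\ol\kappa^X_x(\partial J_j)$ be the probability that $X$ leaves $J_j$ by time
$t_{i+1}$. We test with the call of strike $(j+2)r$ and the put of strike $(j-1)r$. Each
pays $r$ at one endpoint of $J_j$, and by \eqref{eq:osc} each has expectation at most
$r\delta$ under $\ol\kappa^Y_x$. Since the two laws have the same mean,
\[
p(x)\le r^{-1}\big(|w(x,(j-1)r)|+|w(x,(j+2)r)|\big)+2\delta.
\]
Hence, by \eqref{eq:cell},
\begin{equation}\label{eq:exit}
\int p\,d\mu\le K\sqrt{\delta L}/r\le K\delta^{2/5}.
\end{equation}
Now $\cW_1(\kappa^X_x,\ol\kappa^X_x)\le p(x)$ and
$\cW_1(\kappa^Y_x,\ol\kappa^Y_x)\le\delta$. Altogether,
\[
\int\cW_1(\kappa^X_x,\kappa^Y_x)\,\mu(dx)\le K\delta^{3/10}L^{1/2}.
\]

Couple the chains $(X_{t_i})$ and $(Y_{t_i})$ step by step, using at the state $(x,x')$
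the quantile coupling of $\kappa^X_x$ and $\kappa^Y_{x'}$. By Lemma~\ref{lem:hobson},
$\cW_1(\kappa^Y_x,\kappa^Y_{x'})\le|x-x'|$. The one-step errors therefore add up, and
\[
E|X_T-Y_T|\le\beta:=K\delta^{1/10}L^{1/2}.
\]
The difference of the two chains is a martingale bounded by $1$. By Doob's maximal
inequality,
\[
E\max_i|X_{t_i}-Y_{t_i}|\le\int_0^1\min\{1,\beta/\lambda\}\,d\lambda
\le K\delta^{1/10}L^{3/2}.
\]
Extend the coupling to the whole paths by means of their conditional laws. By
\eqref{eq:osc} and \eqref{eq:exit}, outside an event of probability $K\delta^{1/5}$ we
have $|X_t-X_{t_i}|\le3r$ and $|Y_t-Y_{t_i}|\le r$ for all $i$ and all
$t\in[t_i,t_{i+1}]$. As $r\le K\delta^{1/10}L^{1/2}$, the claim follows.
\end{proof}

\section{Embedding the approximations into a general diffusion}\label{sec:scheme}

\begin{proof}[Proof of Theorem~\ref{th:scheme}]
Write $C=C^Y$. The function $C(T,\cdot)-c_0$ is nonnegative, tends to zero at
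$\pm\infty$ and has integral $V/2$. By induction and the continuity of $C$ in time,
$0\le C(t,\cdot)-c_{j-1}\le h$ for $t\in[\theta_{j-1},\theta_j]$, and the same holds up to
time $T$ after the last update. The function $g_j$ is concave, has maximum $h$ and is at
most $C(T,\cdot)-c_0$. So $\{g_j>b\}$ is a bounded interval for $b\in[0,h)$.

\emph{Choice of $b_j$.} Let $G_j(b)=\int(g_j-b)^+\,d\pi_{j-1}$. Since $\pi_{j-1}=-g_j''$,
integration by parts and the Cauchy--Schwarz inequality give, for $b\in[0,h/2]$,
\begin{equation}\label{eq:G}
G_j(b)=\int_{\{g_j>b\}}(g_j')^2\,dx\ge\frac{4(h-b)^2}{|\{g_j>b\}|}
\ge\frac{h^2}{|\{g_j>b\}|}.
\end{equation}
The set $\{g_j>h/2\}$ has length at most $V/h$. Thus $G_j(h/2)\ge h^3/V$, while
$G_j(0)\le h$. It follows that
\[
\int_0^{h/2}\frac{\pi_{j-1}(g_j>b)}{G_j(b)}\,db=\log\frac{G_j(0)}{G_j(h/2)}
\le\log\frac V{h^2},
\]
so some $b_j$ satisfies \eqref{eq:level}.

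\emph{Cost.} The iteration \eqref{eq:step} is the bold play of gambling theory. It is a
martingale in $\ol I_j$ that reaches $\partial I_j$ with probability at least $1/2$ at
each step. So it has the same effect as the sweep of $I_j$, and it uses at most two bits
on average. In particular, the position after the $j$-th update has law $\pi_j$.

Let $\gamma_j=\int c_j\,d\pi_j$, which is half the mean distance between two independent
samples from $\pi_j$. Then $\gamma_0=0$ and
$\gamma_j\le2c_j(y)\le E|Y_T-y|\le\sqrt V$. As $\pi_j(I_j)=0$ and the laws $\pi_{j-1}$ and
$\pi_j$ have the same mean,
\[
\gamma_j=\int c_{j-1}\,d\pi_j=\int c_j\,d\pi_{j-1}=\gamma_{j-1}+G_j(b_j).
\]
Hence $\sum_jG_j(b_j)\le\sqrt V$. By \eqref{eq:level}, the expected number of bits is at
most
\[
2\sum_j\pi_{j-1}(I_j)\le4\sqrt V\,h^{-1}\log(V/h^2).
\]
By \eqref{eq:G} we also have $\sum_j|I_j|^{-1}\le\sqrt V/h^2$. Concavity gives
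$\int(c_j-c_{j-1})\,dx\ge h|I_j|/4$, so $\sum_j|I_j|\le2V/h$. The Cauchy--Schwarz
inequality now yields the bound on the number of intervals.

\emph{Rates.} We have seen that $0\le C(t,x)-E[(X^h_t-x)^+]\le h$ for all $t$ and $x$. Let
$\sigma>0$ be small. Define a general diffusion $\widehat X$ as follows: for each value
$\theta$ taken by $\theta_1,\theta_2,\dots$, sweep the intervals $I_j$ with
$\theta_j=\theta$, in their order, during $[\theta-\sigma,\theta]$. Put
$s(t)=\theta-\sigma$ for $t\in(\theta-\sigma,\theta)$, and $s(t)=t$ outside these time
intervals. Then $X^h$ has the law of $(\widehat X_{s(t)})_t$.

For small $\sigma$ we have $d(\widehat X,Y)\le2h$ and $s(t_i)=t_i$ for $i=1,\dots,n$.
Since $\widehat X_T$ is dominated by $Y_T$ in convex order, Condition~(M) holds uniformly
in $h$ and $\sigma$. So Theorem~\ref{th:fdd} gives \eqref{eq:weak} and \eqref{eq:w2} for
$X^h$. Finally,
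\[
\cW_1(X^h,Y)\le\cW_1(\widehat X,Y)+E\sup_t|Y_t-Y_{s(t)}|.
\]
Under Condition~(C) we apply Theorem~\ref{th:path} and let $\sigma\downarrow0$.
\end{proof}

\section{On Condition~(C) and the strong Markov property}\label{sec:ass}

Without Condition~(C) there is no stability in the supremum norm.

\begin{ex}
Let $y=0$, $T=2$ and $\delta=1/m$ with $m\in\N$. During $[0,1]$ both $X$ and $Y$ sweep
$(-1,1)$. For $a=1,1+\delta,\dots,2-\delta$ they then sweep $(-a,a+\delta)$ followed by
$(-a-\delta,a+\delta)$. Divide $[1,2]$ into $2m$ time slots, one for each of these sweeps.
Let $X$ use the first half of every slot and $Y$ the second half. Each sweep raises the
call function by at most $\delta$, so $d(X,Y)\le\delta$.

We have $|X_1|=1$, $|X_2|=2$ and $E[X_1X_2]=1$. Hence $X_1$ and $X_2$ have opposite signs
with probability $1/4$. On this event $X$ moves by at least $2$ during a time interval on
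which $Y$ is constant. Thus $\cW_1(X,Y)\ge1/4$ for every $m$.
\end{ex}

The strong Markov property is needed for all of our stability results. There are
continuous Markov martingales with the same marginals and different laws; see
\cite[Section~3]{BPS}. For such pairs no bound in terms of $d(X,Y)$ can hold.

\end{document}
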